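# A variational construction of index-2 solutions without rotational symmetry on the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arioli and Koch proved with a computer that, for some positive radial polynomial $w$, the Dirichlet problem for $-\Delta u=wu^3$ on the disk has a solution of Morse index 2 whose modulus has no rotational symmetry. We give a short proof by hand. The weight is a sum of two explicit terms, and the solution is a sign-changing solution of least energy. Rotations that reverse its sign are excluded by an energy bound, and rotations that preserve it by a pair of test functions.

## 1. Introduction

Let $\Omega$ be the unit disk in $\mathbb R^2$. Write $x=(x_1,x_2)$ and $r=|x|$. We study the problem

$$
-\Delta u=wu^3\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{1.1}
$$

with a radial weight $w$. The question is how little of the symmetry of (1.1) a solution of low Morse index can retain. Our main result is the following.

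**Theorem 1.1.** *Let*

$$
w=g+h,\qquad g=(2r^2)^m,\qquad h=n(1-r^2)^{2n}. \tag{1.2}
$$

*If the integer $m$ is large enough, and the integer $n$ is large enough depending on $m$, then (1.1) has a solution $u$ that is real analytic on $\overline\Omega$, has Morse index 2, and whose modulus $|u|$ is invariant under no nontrivial rotation.*

The weight (1.2) is a radial polynomial and is positive on $\overline\Omega$. So Theorem 1.1 contains the main theorem of Arioli and Koch [1, Theorem 1.1], which asserts the existence of one such polynomial. By [2], the solution $u$ is symmetric under a reflection. Thus the symmetry group of $|u|$ is as small as it can be.

To fix terminology, let $H=H^1_0(\Omega)$ with norm $\|v\|^2=\int|\nabla v|^2$. Integrals are over $\Omega$ unless stated otherwise. The solutions of (1.1) are the critical points of the smooth functional

$$
J(u)=\tfrac12\|u\|^2-\tfrac14\int wu^4
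$$

on $H$. The Morse index of $u$ is the largest dimension of a subspace of $H$ on which the Hessian

$$
Q(\phi,\psi)=\int\bigl(\nabla\phi\cdot\nabla\psi-3wu^2\phi\psi\bigr)
$$

is negative definite.

To our knowledge, the only earlier proof is the one in [1]. It expands a numerical solution in Zernike polynomials, and it verifies a contraction estimate and eigenvalue bounds in interval arithmetic. It also yields accurate enclosures for one particular solution. Our argument gives no such enclosures, and we do not compute thresholds for $m$ and $n$.

We use the sign-changing solution of least energy, introduced by Castro, Cossio, and Neuberger [3]. Bartsch and Weth [4] showed that its Morse index is 2. The difficulty is that this solution may be odd, in which case $|u|$ is invariant under the rotation by $\pi$. This happens for $-\Delta u=|u|^{p-1}u$ on the disk, both for $p$ near 1 [6] and for large $p$ [7].

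Before explaining how the weight (1.2) prevents this, we record a companion result for positive solutions.

**Theorem 1.2.** *If $w=r^\alpha$ with $\alpha\ge2$ an even integer, then (1.1) has a real analytic solution $u>0$ of Morse index 1 that is invariant under no nontrivial rotation.*

This statement is not new. The cases $\alpha=2,4,6$ were proved by computer in [1, Theorem 1.2]. Symmetry breaking for large $\alpha$ is due to Smets, Su, and Willem [8]. Du [9] recently showed by hand that the ground state is non-radial for $\alpha\ge2$, which together with [2] gives Theorem 1.2. We include a direct proof in Section 5; it plays no role in the proof of Theorem 1.1. The third theorem of [1], on solutions with prescribed antisymmetry, is not addressed here.

The weight (1.2) consists of a high ring $g$ along the boundary and a narrow hill $h$ at the center, a shape suggested by the example in [1]. Since a point in the plane has zero capacity, a bump on the hill costs almost no energy. So our solution has little more energy than a single bump on the ring. At such low energy, the hill cannot support both the positive and the negative part of $u$, and one of the two must live on the ring. That part carries more than half of the energy, so no rotation maps $u$ to $-u$. If a rotation mapped $u$ to itself, then shifting the mass of that part to one side would give a third descending direction.

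The last step adapts a device used by Kajikiya [10] for positive ground states, namely multiplying the solution by a coordinate function. Summing over the coordinates once a center of mass vanishes is familiar from eigenvalue estimates such as Hersch's [11].

Apart from basic facts about Sobolev spaces and elliptic regularity, we need only Morrey's theorem [12]: a smooth solution of an analytic elliptic equation, with analytic Dirichlet data on an analytic boundary, is real analytic up to the boundary.

## 2. Sign-changing solutions of least energy

In this section $w$ is any radial polynomial that is positive on $\overline\Omega$. We construct a solution of index 2 and derive a consequence of rotational symmetry.

Write $u^\pm=\max(\pm u,0)$. Recall that the maps $u\mapsto u^\pm$ are continuous on $H$, and that $\nabla v=0$ almost everywhere on $\{v=0\}$. Define

$$
\mathcal M=\Bigl\{u\in H:\ \|u^\pm\|^2=\int w(u^\pm)^4>0\Bigr\},\qquad
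E_w(v)=\frac{\|v\|^4}{\int wv^4}\quad(v\ne0).
$$

On $\mathcal M$ we have $4J(u)=\|u\|^2=E_w(u^+)+E_w(u^-)$. If $\phi,\psi\in H$ are nonnegative and nonzero, with $\phi\psi=0$, then $a\phi-b\psi\in\mathcal M$ for suitable $a,b>0$. Since $E_w$ is invariant under scaling, it follows that

$$
4\inf_{\mathcal M}J\le E_w(\phi)+E_w(\psi). \tag{2.1}
$$

The next lemma is known [3,4], but we include a proof. As in [5], an intersection argument avoids the question of whether $\mathcal M$ is smooth.

**Lemma 2.1.** *The functional $J$ attains its minimum on $\mathcal M$. Every minimizer $u$ solves (1.1), is real analytic on $\overline\Omega$, and has Morse index 2. Moreover,*

$$
Q(\eta,\eta)\ge0\quad\text{whenever}\quad Q(\eta,u^+)=Q(\eta,u^-)=0. \tag{2.2}
$$

**Proof.** A minimizing sequence $(u_k)$ is bounded in $H$. Passing to a subsequence, we find $z\in H$ such that $u_k^\pm\to z^\pm$ weakly in $H$ and strongly in $L^4$. By Sobolev's inequality,

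$$
\|u_k^\pm\|^2=\int w(u_k^\pm)^4\le\mathrm{const}\,\|u_k^\pm\|^4 .
$$

So these integrals stay away from zero, and $z^\pm\ne0$. Weak lower semicontinuity of the norm gives $E_w(z^+)+E_w(z^-)\le4\inf_{\mathcal M}J$. Rescaling $z^+$ and $z^-$ yields a minimizer.

Now let $u$ be a minimizer and fix $\eta\in H$. For $(s,\tau)$ near $(0,0)$, set

$$
\zeta=u+su^++\tau\eta,\qquad q_\pm(s,\tau)=\frac{\|\zeta^\pm\|^2}{\int w(\zeta^\pm)^4}.
$$

The functions $q_\pm$ are continuous, and $q_+(s,0)-q_-(s,0)=(1+s)^{-2}-1$ changes sign at $s=0$. By the intermediate value theorem, for small $\tau$ we can choose $s=s(\tau)$ with $q_+=q_-$, in such a way that $s(\tau)\to0$ as $\tau\to0$. Denote the common value by $t^2$, with $t>0$. Then $t\zeta\in\mathcal M$. Thus we have points

$$
u_\tau=au^+-bu^-+t\tau\eta\in\mathcal M,\qquad a,b,t\to1\ \text{ as }\tau\to0 .
$$

Since $u\in\mathcal M$,

$$
J(au^+-bu^-)=J(u)-\tfrac14(a^2-1)^2\|u^+\|^2-\tfrac14(b^2-1)^2\|u^-\|^2\le J(u)\le J(u_\tau).
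$$

Therefore

$$
0\le J(u_\tau)-J(au^+-bu^-)=\tau\,DJ(u)\eta+o(\tau)
$$

for both signs of $\tau$, and so $DJ(u)\eta=0$. Hence $u$ is a weak solution of (1.1). As $wu^3\in L^p$ for all finite $p$, elliptic regularity makes $u$ smooth on $\overline\Omega$, and Morrey's theorem makes it analytic.

We have $Q(u^+,u^-)=0$ and $Q(u^\pm,u^\pm)=-2\|u^\pm\|^2<0$, so the index is at least 2. Suppose that some $\eta$ violates (2.2). Then $Q$ is negative definite on the three-dimensional space $V$ spanned by $u^+,u^-,\eta$. So $u$ is a strict local maximum of $J$ on $V$. But for $\tau\ne0$ the points $u_\tau$ lie in $V\setminus\{u\}$, tend to $u$, and satisfy $J(u_\tau)\ge J(u)$. This contradiction proves (2.2). Since (2.2) makes $Q$ nonnegative on a subspace of codimension 2, the index is exactly 2. **QED**

The disk lies in a square of side 2, whose first Dirichlet eigenvalue is $\pi^2/2>4$. Hence

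$$
\int v^2\le\tfrac14\|v\|^2,\qquad v\in H. \tag{2.3}
$$

We use this to show that a symmetric part of $u$ cannot live near the boundary.

**Lemma 2.2.** *Let $u$ minimize $J$ on $\mathcal M$, and let $v$ be $u^+$ or $u^-$. If $v$ is invariant under a nontrivial rotation, then*

$$
\int r^2wv^4\le\tfrac14\|v\|^2 .
$$

**Proof.** Let $f$ be a polynomial. Testing (1.1) with $fv$ gives $\int\nabla v\cdot\nabla(fv)=\int fwv^4$. Apply this with $f=x_j$ and with $f=x_j^2$, and use the identity $|\nabla(x_jv)|^2=\nabla v\cdot\nabla(x_j^2v)+v^2$. The result is

$$
Q(x_jv,v)=-2\int x_jwv^4,\qquad Q(x_jv,x_jv)=\int v^2-2\int x_j^2wv^4 . \tag{2.4}
$$

The vector $\int x\,wv^4\in\mathbb R^2$ is fixed by a nontrivial rotation, so it vanishes. Thus $x_jv$ is $Q$-orthogonal to $v$. It is also $Q$-orthogonal to the other part of $u$, because the integrand vanishes almost everywhere. By (2.2), $Q(x_jv,x_jv)\ge0$. Summing over $j=1,2$ gives $\int r^2wv^4\le\int v^2$, and (2.3) finishes the proof. **QED**

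## 3. Main steps in the proof

Here we deduce Theorem 1.1 from two estimates, which are proved in Section 4. Let $w=g+h$ be the weight (1.2). The energy of a single bump on the ring is measured by

$$
S=\inf_{v\in H\setminus\{0\}}E_g(v).
$$

This number depends only on $m$, and it is positive by Sobolev's inequality. Evaluating $E_g$ at a fixed function supported in $\{2r^2>1\}$ shows that $S\to0$ as $m\to\infty$.

The first estimate says that a second bump can be added at little cost.

**Lemma 3.1.** *Fix $m$. For all sufficiently large $n$, every minimizer $u$ of $J$ on $\mathcal M$ satisfies $\|u\|^2<\frac32S$.*

The second says that the hill cannot serve both parts of a function.

**Lemma 3.2.** *There is an absolute constant $C$ such that, for every $n\ge1$ and every $u\in H$, at least one of the two functions $v=u^\pm$ satisfies*

$$
\int(1+h)v^4\le C\|v\|^4 .
$$

**Proof of Theorem 1.1.** Take $m$ so large that $CS\le\frac16$, and then take $n$ as in Lemma 3.1. Let $u$ minimize $J$ on $\mathcal M$. By Lemma 2.1, $u$ is a real analytic solution of Morse index 2.

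Let $v\in\{u^+,u^-\}$ be given by Lemma 3.2. Then $v\ne0$ and $C\|v\|^2\le\frac32CS\le\frac14$. Hence $\int(1+h)v^4\le\frac14\|v\|^2$. Subtracting this from $\int(g+h)v^4=\|v\|^2$ gives

$$
\int(g-1)v^4\ge\tfrac34\|v\|^2 . \tag{3.1}
$$

Suppose that $|u|$ is invariant under a nontrivial rotation $R$. Then $(u\circ R+u)(u\circ R-u)=0$ on $\Omega$. By analyticity, one of the two factors vanishes identically.

If $u\circ R=-u$, then $\|u^+\|=\|u^-\|$, so $\|v\|^2=\frac12\|u\|^2<\frac34S$. By the definition of $S$,

$$
\int gv^4\le S^{-1}\|v\|^4<\tfrac34\|v\|^2,
$$

which contradicts (3.1).

If $u\circ R=u$, then $v$ is invariant under $R$. We have $g-1\le2r^2w$ on $\Omega$, because $g\le1$ where $2r^2\le1$, and $g\le2r^2w$ elsewhere. By Lemma 2.2,

$$
\int(g-1)v^4\le2\int r^2wv^4\le\tfrac12\|v\|^2,
$$

which again contradicts (3.1). **QED**

## 4. Estimates for the weight

Both estimates rest on standard features of dimension two: points have zero capacity, and the Dirichlet integral is conformally invariant.

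**Proof of Lemma 3.1.** Choose a Lipschitz function $\phi_0\ge0$ in $H$ with $E_g(\phi_0)<\frac32S$. For $0<\delta<1$, let $\chi_\delta$ be the continuous radial function that equals 1 for $r\le\delta^2$, vanishes for $r\ge\delta$, and is affine in $\log r$ in between. Then $\|\chi_\delta\|^2=2\pi/\log(1/\delta)$. Set

$$
\phi=(1-\chi_\delta)\phi_0,\qquad \psi=\chi_{\delta^2}.
$$

These functions are nonnegative, and $\phi\psi=0$. As $\delta\to0$, we have $\phi\to\phi_0$ and $\psi\to0$ in $H$. So we can fix $\delta$, independently of $n$, such that

$$
E_g(\phi)+\|\psi\|^4<\tfrac32S .
$$

Since $\psi=1$ for $r\le\delta^4$,

$$
\int w\psi^4\ge\int_{r\le\delta^4}h=\frac{\pi n}{2n+1}\Bigl[1-(1-\delta^8)^{2n+1}\Bigr].
$$

The right side tends to $\pi/2>1$ as $n\to\infty$. Thus $E_w(\psi)\le\|\psi\|^4$ for large $n$. Also $E_w(\phi)\le E_g(\phi)$, since $w\ge g$. The claim now follows from (2.1). **QED**

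**Proof of Lemma 3.2.** The term $\int v^4$ is bounded by Sobolev's inequality on $\Omega$, so it suffices to estimate $\int hv^4$.

Extend $u$ by zero to the plane. Transfer it to the unit sphere $\mathbb S^2$ by the dilation $x\mapsto\sqrt n\,x$ followed by inverse stereographic projection. This map is conformal, so it preserves Dirichlet integrals. The area element of the sphere becomes $4n(1+nr^2)^{-2}dx$. This dominates $h\,dx$ on $\Omega$, because

$$
(1-r^2)^n\le(1+r^2)^{-n}\le(1+nr^2)^{-1}.
$$

Since $u^+u^-=0$, one of the functions $v=u^\pm$ vanishes on at least half of the sphere. Let $\bar v$ be its mean over the sphere, and let $|\cdot|_4$ be the norm of $L^4(\mathbb S^2)$. Integrating $|v-\bar v|^4$ over the zero set of $v$ shows that $|\bar v|_4^4\le2|v-\bar v|_4^4$. Therefore

$$
\Bigl(\int hv^4\Bigr)^{1/4}\le|v|_4\le3\,|v-\bar v|_4\le\mathrm{const}\,\|v\| ,
$$

by the Sobolev–Poincaré inequality on $\mathbb S^2$. The constant does not depend on $n$. **QED**

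This completes the proof of Theorem 1.1.

## 5. The Hénon equation

For Theorem 1.2 we combine the test functions of Lemma 2.2 with infinitesimal Möbius transformations of the disk. For radial solutions, the latter also appear in [9].

**Proof of Theorem 1.2.** Let $w=r^\alpha$. By compactness of the embedding $H\subset L^4$, the quotient $E_w$ has a minimizer $u\ge0$. Scale it so that $\|u\|^2=\int wu^4=:N$. Then $u$ solves (1.1), is analytic as before, and is positive by the maximum principle. If $\int wu^3\eta=0$, then

$$
E_w(u+\tau\eta)=N+2\tau^2Q(\eta,\eta)+O(\tau^3),
$$

and so $Q(\eta,\eta)\ge0$. Since $Q(u,u)=-2N$, the Morse index is 1.

Let $e_1,e_2$ be the standard basis. The vector fields $X_j=(1+r^2)e_j-2x_jx$ are holomorphic and tangent to $\partial\Omega$. Hence $\xi_j=X_j\cdot\nabla u$ belongs to $H$, and $\Delta\xi_j=\operatorname{div}(X_j\Delta u)$. Setting $\beta=\alpha+4$ and $p=\alpha r^{\alpha-2}-\beta r^\alpha$, we obtain

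$$
-\Delta\xi_j-3wu^2\xi_j=\operatorname{div}(wX_j)\,u^3=x_jp\,u^3 .
$$

Let $I=\int r^2wu^4$. Using $\sum_jx_jX_j=(1-r^2)x$ and integrating by parts, we find

$$
\sum_jQ(\xi_j,\xi_j)=-\tfrac14\int u^4\operatorname{div}\bigl((1-r^2)p\,x\bigr)
=\int\Bigl[2-\tfrac14\Bigl(\frac\alpha r-\beta r\Bigr)^2\Bigr]wu^4\le2N .
$$

The identities (2.4) hold with $v=u$, by the same computation. Together with (2.3) and the equation for $\xi_j$, they give

$$
\sum_jQ(x_ju,x_ju)\le\tfrac12N-2I,\qquad \sum_jQ(\xi_j,x_ju)=\alpha N-\beta I .
$$

For $\eta_j=\xi_j-\beta x_ju$ the terms with $I$ cancel, and

$$
\sum_jQ(\eta_j,\eta_j)\le\bigl[2-\tfrac12(\alpha+4)(3\alpha-4)\bigr]N\le-4N<0 . \tag{5.1}
$$

Suppose that $u$ is invariant under a nontrivial rotation $R$. The vector field

$$
(\eta_1,\eta_2)=(1+r^2)\nabla u-2(x\cdot\nabla u)x-\beta ux
$$

then commutes with $R$. So the vector $\int wu^3(\eta_1,\eta_2)$ is fixed by $R$ and must vanish. This gives $Q(\eta_j,\eta_j)\ge0$ for $j=1,2$, contradicting (5.1). **QED**
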